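# The forced nonlinear Schrödinger equation with rough data and an arbitrary forcing profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fokas and Latifi introduced a nonlinear Schrödinger equation (NLS) forced by products of eigenfunctions integrated against a profile $g(t,k)$. They associated it with a Riemann–Hilbert problem, for decaying data and under an analyticity constraint on $g$. We remove the constraint, which requires a symmetrization of the forcing. In the defocusing case we show that an explicit change of variables, defined by a linear integral equation, maps the solutions of the NLS bijectively onto those of the forced equation. Neither smoothness nor decay of the solution is needed, and $g$ may be any Borel function with a summable envelope. Consequently every $L^2$ datum, on the line or the circle, has a unique global solution. On the line, the solution at time $t$ depends continuously on the datum if and only if $\int_0^t g\,d\tau$ is continuous in $k$. In the focusing case we construct solutions for Schwartz data without spectral singularities, allowing simple eigenvalues.

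## 1 Introduction

Inverse scattering reduces an integrable evolution equation to a Riemann–Hilbert (RH) problem in which space and time appear only as parameters. For the NLS the starting point is

$$\mu_x+ik[\sigma_3,\mu]=Q\mu,\qquad Q=\begin{pmatrix}0&q\\ \lambda\bar q&0\end{pmatrix},\quad \sigma_3=\operatorname{diag}(1,-1),\quad\lambda=\pm1. \tag{1}$$

For $q\in L^1$, let $(\Phi^+,\Phi^-)$ and $(\Psi^-,\Psi^+)$ be the matrix solutions that tend to $I$ as $x\to-\infty$ and $x\to+\infty$, respectively. Put $a=\det(\Phi^+,\Psi^+)$ and

$$\mu^+=\big(\Phi^+/a,\ \Psi^+\big),\qquad \mu^-=\big(\Psi^-,\ \Phi^-/\overline{a(\bar k)}\big).\tag{2}$$

These matrices are meromorphic for $\pm\operatorname{Im}k>0$ and tend to $I$ at infinity. For real $k$,

$$\mu^-=\mu^+e^{-ikx\sigma_3}J[r]\,e^{ikx\sigma_3},\qquad J[r]=\begin{pmatrix}1&r\\-\lambda\bar r&1-\lambda|r|^2\end{pmatrix},\tag{3}$$

where $r$ is the reflection coefficient.

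Fokas and Latifi [1] forced the NLS by an integral of $g\,\Phi_1^+\Psi_1^+/a$ over $k$, with $g$ real. They proposed to solve the initial value problem by (3) with

$$r(t,k)=r_0(k)\,e^{-2i\alpha k^2t+iHG(t,k)},\qquad G(t,k)=\int_0^tg(\tau,k)\,d\tau,\tag{4}$$

where $H$ is the Hilbert transform and $\alpha\in\mathbb R$. (We follow the signs of their Section 3.) They assume that $q_0\in L^1\cap L^2$, that $a_0$ has no zeros, apart from a separate discussion of solitons, and that $Hg$ decays. They also require $G|b_0|^2$, where $|b_0|=|a_0r_0|$, to extend analytically to $\operatorname{Im}k>0$.

We will see that the last constraint confines $g$ to the set where there is no reflection. Without it, the equation that corresponds to (4) is

$$iq_t+\frac\alpha2q_{xx}-\alpha\lambda|q|^2q=-\frac i\pi\int_{\mathbb R}g(t,k)\Big(\frac{\Phi_1^+\Psi_1^+}{a}+\frac{\Phi_1^-\Psi_1^-}{\bar a}\Big)dk.\tag{5}$$

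<u>The change of variables</u>

Let $\lambda=1$, as everywhere except in Section 2. The Dirac operator $L=L_q=i\sigma_3(\partial_x-Q)$ is self-adjoint on its maximal domain in $\mathcal H=L^2(\mathbb R;\mathbb C^2)$ for every locally integrable $q$ [2]. Write $\varphi(L)(x,y)$ for the integral kernel of a function of $L$. For $q\in L^1$, equation (5) is the same as

$$iq_t+\frac\alpha2q_{xx}-\alpha|q|^2q=iX_{g(t)}(q),\qquad X_\varphi(q)(x)=-2\,\varphi(L_q)_{12}(x,x).\tag{6}$$

This form remains meaningful when the eigenfunctions (2) do not exist. We solve it in three steps.

(i) Given $q$ and a real function $h(k)$, let $F(x,y)$ be the kernel of $e^{-h(L_q)}-I$.

(ii) Solve the Gelfand–Levitan equation

$$K(x,y)+F(x,y)+\int_x^\infty K(x,s)F(s,y)\,ds=0,\qquad y\ge x.\tag{7}$$

It always has a unique solution with $K(x,\cdot)\in L^2$, because $e^{-h(L)}$ is positive definite.

(iii) Set

$$(T_hq)(x)=q(x)-2K_{12}(x,x).\tag{8}$$

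Applying $T_{G(t)}$ to a solution of the unforced NLS then solves (6). Dressing by a triangular factorization is a classical idea, and its sources are discussed in Section 6.

<u>Notation</u>

We write

$$Cf(k)=\frac1{2\pi i}\int_{\mathbb R}\frac{f(l)}{l-k}\,dl,\qquad Hf(k)=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{f(l)}{l-k}\,dl,$$

so that $Cf$ has the boundary values $\pm\frac12f-\frac i2Hf$. Let

$$U=-ik\sigma_3+Q,\qquad V=-ik^2\sigma_3+kQ-\tfrac i2(Q_x+Q^2)\sigma_3,\qquad \mathcal N(q)=\tfrac i2q_{xx}-i\lambda|q|^2q.$$

Then $V_x-[U,V]$ is the matrix $Q$ with $q$ replaced by $\mathcal N(q)$.

The space $L^1_u$ has the norm $\|q\|_u=\sup_y\int_y^{y+1}|q|$. A sequence *converges locally* if it is bounded in $L^1_u$ and converges in $L^1_{\rm loc}$.

The space $\mathcal M$ consists of the real Borel functions, not identified almost everywhere, with

$$\|h\|_{\mathcal M}=\sum_{n\in\mathbb Z}\ \sup_{n\le k<n+1}|h(k)|<\infty.$$

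*Dominated convergence* means pointwise convergence under a common majorant in $\mathcal M$. A real Borel function $g(t,k)$ is *admissible* if on each bounded time interval $|g(t,k)|\le w(k)$ for some $w\in\mathcal M$.

A *solution* of (6) on $[0,t_*)$ is a distributional solution $q\in C([0,t_*);L^1_{\rm loc})$ such that, for each $\tau<t_*$,

$$\sup_{t\le\tau}\|q(t)\|_u<\infty,\qquad \sup_y\int_0^\tau\!\!\int_y^{y+1}|q|^3\,dx\,dt<\infty.$$

The second condition is omitted if $\alpha=0$. Functions on the circle $\mathbb T$ are regarded as periodic functions on $\mathbb R$. Constants in $\lesssim$ depend only on bounds for $\|q\|_u$ and for the $\mathcal M$-norms involved, and on a fixed nonreal number $z$ where one appears.

<u>Organization of the Paper and Main Results</u>

Section 2 derives (5) for both signs of $\lambda$ and compares it with [1]. Section 3 shows that the maps $T_h$ form an abelian group. The following three theorems are proved in Section 4.

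**Theorem 1.** *Let $g$ and $\gamma$ be admissible, and let $h(t)=\int_0^t\gamma\,d\tau$. If $q$ solves (6) with profile $g$, then $T_{h(t)}q(t)$ solves (6) with profile $g+\gamma$. In particular, $q(t)\mapsto T_{G(t)}q(t)$ is a bijection from the solutions of the defocusing NLS onto the solutions of (6). It preserves initial values, and its inverse is given by $T_{-G(t)}$.*

**Theorem 2.** *Let $g$ be admissible.*

*(a) If $\alpha=0$, then for every $q_0\in L^1_u$ equation (6) has exactly one solution. It is global and equals $T_{G(t)}q_0$.*

*(b) Let $\alpha\in\mathbb R$ and $q_0\in L^2(\mathbb R)$ or $L^2(\mathbb T)$. Then (6) has exactly one solution in $C_tL^2_x\cap L^4_{t,\rm loc}L^4_x$, the $L^4$ condition being omitted if $\alpha=0$. It is global, conserves the $L^2$ norm, and equals*

$$q(t)=T_{G(t)}S_tq_0,\tag{9}$$

*where $S_t$ is the flow of the unforced equation.*

**Theorem 3.** *Fix $t>0$ and consider the map $q_0\mapsto q(t)$ in (9).*

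*(a) It is continuous on $L^2(\mathbb R)$ if and only if $G(t,\cdot)$ is continuous.*

*(b) Its restriction to Schwartz data extends continuously to $L^2(\mathbb R)$ if and only if $G(t,\cdot)$ agrees almost everywhere with a continuous function.*

*(c) It is continuous on $L^2(\mathbb T)$ for every admissible $g$.*

*If the map is continuous for every $t$, then the solution depends continuously on $q_0$ in $C([0,\tau];L^2)$ for every $\tau$.*

Section 5 gives two applications. One of them shows that the jump matrix does not determine the solution in $L^2$. Kernel estimates are proved in Appendix A, and a compatibility identity in Appendix B.

## 2 The Forced NLS without the Analyticity Constraint

We use the following classical facts [3, 4]. Let $r$ be a Schwartz function, with $\sup|r|<1$ if $\lambda=1$. If $\lambda=-1$, choose also finitely many distinct points $k_j$ in the upper half-plane and constants $c_j\neq0$. Impose (3), the normalization $\mu\to I$, the column relations

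$$\operatorname{Res}_{k_j}\mu_{(1)}=c_je^{2ik_jx}\mu_{(2)}(k_j),$$

and their symmetric counterparts at $\bar k_j$. This RH problem has a unique solution, which depends smoothly on the data. The function $q=2i\lim k\mu_{12}$ is Schwartz, $\mu$ is its matrix (2), and $V$ is the polynomial part of $-ik^2\mu\sigma_3\mu^{-1}$. Every Schwartz $q$ for which $a$ has no real or multiple zeros arises in this way.

**Proposition 1.** *Let $\lambda=\pm1$, let $q_0$ be such a potential, and let $g$ be real and continuous in $t$ with values in the Schwartz class. Then the RH problem with $r$ given by (4) and $c_j(t)=c_j(0)e^{2i\alpha k_j^2t+2CG(t,k_j)}$ defines a global solution of (5) with initial value $q_0$.*

**Proof.** Put

$$\psi=\mu\exp\big[(-ikx-i\alpha k^2t-CG)\sigma_3\big].$$

The residue conditions for $\psi$ do not depend on $x$ or $t$, so $\psi_t\psi^{-1}$ has no poles. By the Plemelj formulas, the jump of $\psi$ is

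$$\psi^-=\psi^+e^{G\sigma_3/2}J[r_0]\,e^{G\sigma_3/2}.$$

Differentiating in $t$ gives

$$\psi_t^+(\psi^+)^{-1}-\psi_t^-(\psi^-)^{-1}=-g\Sigma,\qquad \Sigma=\tfrac12\big(\mu^+\sigma_3(\mu^+)^{-1}+\mu^-\sigma_3(\mu^-)^{-1}\big).$$

Liouville's theorem yields the Lax pair

$$\psi_x=U\psi,\qquad\psi_t=\big(\alpha V-C(g\Sigma)\big)\psi.$$

Since $\Sigma_x=[U,\Sigma]$ and $U(l)-U(k)=-i(l-k)\sigma_3$, its compatibility condition is

$$Q_t=\alpha(V_x-[U,V])+\frac1{2\pi}\int_{\mathbb R}g\,[\sigma_3,\Sigma]\,dl.$$

The 12 entry is (5), because $(\mu\sigma_3\mu^{-1})_{12}=-2\mu_{11}\mu_{12}$. QED

<u>The analyticity constraint</u>

The function $G|b_0|^2$ is real and decays. If it has a bounded analytic extension to the upper half-plane, it vanishes by reflection and Liouville's theorem. Read in this way, the constraint of [1] says that $gr_0=0$. Then $\mu^+=\mu^-$ wherever $g\ne0$, and the two products in (5) coincide. Thus (5) reduces to the equation of [1], up to the overall sign of the forcing. Our sign is the one dictated by (4).

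Without the constraint, both products are needed. At $t=0$ the forcing of [1] is $\frac{2i}\pi\int g\,\Phi_1^+\Psi_1^+a^{-1}dk$. For $q_0=\varepsilon\phi$ with $\phi$ Schwartz,

$$\Phi_1^+/a=1+O(\varepsilon^2),\qquad \Psi_1^+=-\varepsilon\int_x^\infty e^{2ik(y-x)}\phi(y)\,dy+O(\varepsilon^3).$$

That forcing therefore gives

$$\frac d{dt}\|q\|_2^2\Big|_{t=0}=-\frac{2\varepsilon^2}\pi\int g(0,k)\Big|\int e^{2ikx}\phi\,dx\Big|^2dk+O(\varepsilon^4).$$

This is nonzero in general, whereas (4) conserves $|r|$ and hence the $L^2$ norm.

<u>The spectral form</u>

Let $\lambda=1$ and $q\in L^1$, and let $R(z;x,y)$ be the kernel of $(L-z)^{-1}$. For $\operatorname{Im}z>0$ and $x<y$,

$$R(z;x,y)=i\psi(x)\operatorname{diag}(1,0)\psi(y)^{-1}\sigma_3,\qquad\psi=\mu^+e^{-izx\sigma_3}.$$

This and the analogous formula for $\operatorname{Im}z<0$ give $R_{12}(k\pm i0;x,x)=\pm i\mu_{11}^\pm\mu_{12}^\pm$. Since $|a|\ge1$ on $\mathbb R$, the spectrum is purely absolutely continuous, and Stone's formula turns (5) into (6).

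## 3 The Gelfand–Levitan Transformation

The following facts are proved in Appendix A.

**Lemma 1.** *Let $q,\hat q\in L^1_u$, $\varphi\in\mathcal M$ and $c=|\operatorname{Im}z|>0$.*

*(i) The maps $E(x):\mathcal H\to\mathbb C^2$ defined by $E(x)u=(|\varphi|^{1/2}(L)u)(x)$ are norm continuous in $x$, and $\|E(x)\|^2\lesssim\|\varphi\|_{\mathcal M}$. Hence $\varphi(L)$ has the continuous kernel $E(x)(\operatorname{sgn}\varphi)(L)E(y)^*$, and*

$$|\varphi(L)(x,y)|+\|\varphi(L)(\cdot,x)\|_2\lesssim\|\varphi\|_{\mathcal M}.$$

*(ii) We have $|R_q(z;x,y)|\lesssim e^{-c|x-y|}$ and*

$$R_{\hat q}(z;x,y)-R_q(z;x,y)=\int R_{\hat q}(z;x,s)\,i\sigma_3(\hat Q-Q)(s)\,R_q(z;s,y)\,ds.\tag{10}$$

*(iii) If $q_n\to q$ locally, then $L_{q_n}\to L_q$ in the strong resolvent sense. Suppose also that the $\varphi_n$ have a common majorant in $\mathcal M$ and that $\varphi_n(L_{q_n})\to\varphi(L_q)$ strongly. Then for each $x$ the kernels converge at $(x,x)$, and their columns at $x$ converge in $L^2$.*

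Fix $q\in L^1_u$ and $h\in\mathcal M$. Put $f=e^{-h}-1$ and $A=I+f(L)$. Let $P_x$ be multiplication by $1_{(x,\infty)}$, and let $A_x=P_xAP_x$ act on the range of $P_x$. Then $A_x\ge e^{-\sup|h|}$. With $F_x=P_xF(\cdot,x)$, the solution of (7) satisfies

$$K(x,\cdot)^*=-A_x^{-1}F_x,\qquad \Gamma(x):=-K(x,x)=F(x,x)-F_x^*A_x^{-1}F_x.\tag{11}$$

Thus $\Gamma$ is Hermitian and $T_hq=q+2\Gamma_{12}$. The construction commutes with translations.

Lemma 1(i) and (11) show that $\Gamma(x)\in\mathbb C^{2\times2}$ and $K(x,\cdot)\in L^2$ are locally Lipschitz functions of $h\in\mathcal M$, uniformly in $x$. They also give

$$\|T_hq-q\|_\infty\lesssim\|h\|_{\mathcal M},\qquad\|T_hq-q-X_h(q)\|_\infty\lesssim\|h\|_{\mathcal M}^2.\tag{12}$$

Inversion is strongly continuous on bounded families of uniformly positive operators. Hence Lemma 1(iii) has the following consequence.

**(C)** *Suppose that $q_n\to q$ locally, the $h_n$ have a common majorant in $\mathcal M$, and $h_n(L_{q_n})\to h(L_q)$ strongly. Then $\Gamma_n\to\Gamma$ and $X_{h_n}(q_n)\to X_h(q)$ boundedly and pointwise, and $K_n(x,\cdot)\to K(x,\cdot)$ in $L^2$.*

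The strong convergence holds if $h_n\to h$ uniformly and $h$ is continuous. It also holds if $q_n=q$ and $h_n\to h$ almost everywhere for the spectral measure.

We also use the Baire description of Borel functions in the following form.

**(B)** *A subset of $\mathcal M$ that contains the continuous compactly supported functions, and is closed under dominated convergence, is all of $\mathcal M$. The same holds for admissible profiles on a bounded time interval.*

Indeed, after multiplication by a cutoff in $k$, this is the usual statement for bounded pointwise limits. Together, (B) and (C) show that the forcing in (6) is jointly measurable in $(t,x)$.

**Proposition 2.** *Let $\tilde q=T_hq$ and $(Wu)(x)=u(x)+\int_x^\infty K(x,y)u(y)\,dy$.*

*(i) $W$ is bounded on $\mathcal H$, $W^*W=e^{h(L_q)}$, and $W\varphi(L_q)=\varphi(L_{\tilde q})W$ for every bounded Borel $\varphi$.*

*(ii) $T_{h'}T_h=T_{h+h'}$, and $W$ is invertible.*

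*(iii) $T_h$ maps $L^2(\mathbb R)$ and $L^2(\mathbb T)$ onto themselves and preserves their norms.*

*(iv) If $\|q\|_u\le m$ and $|h|\le w$, with $m$ and $w\in\mathcal M$ fixed, then $T_hq-q$ lies in a fixed compact subset of $L^1_{\rm loc}$.*

*(v) If $h_n\to h$ and $\varphi_n\to\varphi$ dominatedly, then $X_{\varphi_n}(T_{h_n}q)\to X_\varphi(T_hq)$ boundedly and pointwise.*

**Proof.** (i) Let $B=|f|^{1/2}(L)$ and $\Omega=(\operatorname{sgn}f)(L)$, and let $E(x)u=(Bu)(x)$. Define

$$N(x)=BP_xB=\int_x^\infty E^*E\,dy,\qquad D(x)=\Omega(I+N\Omega)^{-1}=\Omega-\Omega BP_xA_x^{-1}P_xB\Omega.$$

The operators $D(x)$ are self-adjoint and uniformly bounded, and $D'=DE^*ED$. Substitution in (7) shows that

$$K(x,y)=-E(x)D(x)E(y)^*,\qquad\Gamma=EDE^*.$$

In particular, $K$ is continuous on $\{y\ge x\}$.

For $u\in\mathcal H$ put $v(x)=v[u](x)=BP_xu$. Then $v'=-E^*u$ and $Wu=u-EDv$, so

$$\frac d{dx}\langle Dv,v\rangle=|Wu|^2-|u|^2.$$

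As $x\to+\infty$, $v\to0$. As $x\to-\infty$, $v\to Bu$ and $D\to\Omega-\Omega BA^{-1}B\Omega$ strongly. Therefore $\langle Dv,v\rangle\to\langle(I-A^{-1})u,u\rangle$, and integration gives $W^*W=A^{-1}$.

Suppose now that $h$ is supported in $[-n,n]$, and let $\Lambda=L1_{[-n,n]}(L)$. Then

$$E'=QE-i\sigma_3E\Lambda.$$

For $u$ in the domain of $L$ we have $u'=Qu-i\sigma_3Lu$, and so $(E^*\sigma_3u)'=i\Lambda E^*u-iE^*Lu$. Since $u(x)\to0$ at infinity,

$$\Lambda v[u]=v[Lu]+iE^*\sigma_3u.\tag{13}$$

Taking $u$ in the range of $B$ gives $[\Lambda,N]=iE^*\sigma_3E$. Hence

$$[\Lambda,D]=-D[\Lambda,N]D=-iDE^*\sigma_3ED.$$

Put $Z=ED$, and note that $\tilde Q=Q+\Gamma-\sigma_3\Gamma\sigma_3$. The preceding formulas give

$$Z'=QZ-i\sigma_3E\Lambda D+\Gamma Z=\tilde QZ-i\sigma_3Z\Lambda.\tag{14}$$

Differentiating $Wu=u-Zv$ and using (13) and (14), we obtain

$$(Wu)'=\tilde Q\,Wu-i\sigma_3\,WLu.\tag{15}$$

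Differentiating $\Gamma=ZE^*$, we obtain

$$\Gamma'=\tilde Q\Gamma+\Gamma Q-i[\sigma_3,Z\Lambda E^*],\qquad(\operatorname{tr}\Gamma)'=4\operatorname{Re}(\bar q\,\Gamma_{12})+4|\Gamma_{12}|^2.\tag{16}$$

For general $h$, the functions $h1_{[-n,n]}$ converge to $h$ in $\mathcal M$. The corresponding $\Gamma$, $Wu-u$ and $WLu-Lu$ converge uniformly. Thus (15) and the second identity in (16) persist.

Equation (15) says that $W$ maps the domain of $L_q$ into that of $L_{\tilde q}$, with $L_{\tilde q}W=WL_q$. So $W$ intertwines the resolvents at every nonreal point, and hence all bounded Borel functions.

(ii) Call an operator $M$ *causal* if $(I-P_x)MP_x=0$ for all $x$. Products of causal operators are causal. Equation (7) states that the kernel of $WA-I$ vanishes for $y>x$, that is, that $WA$ is causal.

Let $W'$, $K'$ and $A'$ be the objects attached to the pair $(\tilde q,h')$. Then $W'W-I$ has the continuous kernel

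$$K^\sharp(x,y)=K(x,y)+K'(x,y)+\int_x^yK'(x,s)K(s,y)\,ds,\qquad y\ge x.$$

Its rows are square integrable because $W$ is bounded. By (i),

$$W'We^{-(h+h')(L_q)}=(W'A')(WA),$$

which is causal. So for almost every $x$ the row $K^\sharp(x,\cdot)$ solves (7) for the pair $(q,h+h')$. By uniqueness and continuity, $K^\sharp$ is the solution of that equation. Setting $y=x$ gives the group law.

For $h'=-h$ we get $W'W=I$. Exchanging the roles of $q$ and $\tilde q$ gives $WW'=I$.

(iii) For $q\in L^2_{\rm loc}$, (16) reads

$$|\tilde q|^2-|q|^2=(\operatorname{tr}\Gamma)'.$$

If $q$ is periodic, then so is $\Gamma$, and the norm is preserved.

Let $q\in L^2(\mathbb R)$ and let $h$ be continuous. The translates $q(\cdot+y)$ tend to zero locally as $y\to\pm\infty$. By (C), $\Gamma$ has the same limit at both ends, so $\|T_hq\|_2=\|q\|_2$.

By (C), Fatou's lemma and (B), the inequality $\|T_hq\|_2\le\|q\|_2$ holds for all $h\in\mathcal M$. Applying it to $T_{-h}$ gives equality. Surjectivity follows from (ii).

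(iv) Replacing $h$ by $h1_{[-n,n]}$ changes $\Gamma$ by a quantity that tends to zero uniformly as $n\to\infty$. For fixed $n$, (16) bounds $\Gamma'$ in $L^1_u$. This gives compactness.

(v) Put $p_n=T_{h_n}q$, with associated operators $W_n$. By (C), $p_n\to\tilde q$ locally and $W_nu\to Wu$ pointwise. By (i), $\|W_nu\|\to\|Wu\|$. Hence $W_n\to W$ strongly. Now

$$\varphi_n(L_{p_n})W_nu=W_n\varphi_n(L_q)u\longrightarrow W\varphi(L_q)u=\varphi(L_{\tilde q})Wu.$$

Since $W$ is onto, $\varphi_n(L_{p_n})\to\varphi(L_{\tilde q})$ strongly, and (C) applies. QED

## 4 Removal of the Forcing

For discontinuous $g$ the forcing need not be a continuous function of $q$, so a contraction argument is not available. We first apply smooth transformations to an arbitrary weak solution. We then let these transformations become rough.

<u>Lorentzian profiles</u>

Fix $z$ with $c=\operatorname{Im}z>0$. Put $\kappa_z(k)=\operatorname{Im}(k-z)^{-1}$, $Y=X_{\kappa_z}$ and $\Theta_s=T_{s\kappa_z}$. Then

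$$Y(q)(x)=i\big(R_{12}(z;x,x)-R_{12}(\bar z;x,x)\big).\tag{17}$$

Iteration of (10) shows that $Y:L^1_u\to L^\infty$ is real analytic, with

$$|Y'(q)v\,(x)|\lesssim\int e^{-2c|x-y|}|v(y)|\,dy.$$

By (12) and the group law, $\Theta_s$ is the flow of $Y$ on $L^1_u$. It is therefore smooth in $(s,q)$, and its derivative in $q$ satisfies

$$\partial_s\Theta_s'(q)=Y'(\Theta_sq)\,\Theta_s'(q),\qquad\Theta_0'(q)=I.\tag{18}$$

We need three properties of this derivative.

First, let $\mathcal L=L^1(e^{-c|x|}dx)$. The operators $Y'(q)$ are bounded on $\mathcal L$, uniformly for $q$ bounded in $L^1_u$. By (10) and Lebesgue's theorem, they converge strongly when $q$ converges locally. By (C) and Gronwall's inequality in (18), both statements hold for $\Theta_s'(q)$, for $s$ in bounded sets.

Second, differentiate $\Theta_sT_{\tau\varphi}q=T_{\tau\varphi}\Theta_sq$ at $\tau=0$. By (12),

$$\Theta_s'(q)X_\varphi(q)=X_\varphi(\Theta_sq)\qquad\text{for all }\varphi\in\mathcal M.\tag{19}$$

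Third, suppose that $q$ and all its derivatives are bounded. Then $y\mapsto q(\cdot+y)$ is smooth in $L^\infty$. The map $\Theta_s-\mathrm{id}$ is smooth into $L^\infty$ and commutes with translations. Hence $(\Theta_sq)(x)$ is smooth in $(s,x)$, with derivatives bounded for bounded $s$. Appendix B shows that $\mathcal N'(p)Y(p)=Y'(p)\mathcal N(p)$ for such functions $p$. So $\mathcal N(\Theta_sq)$ solves the linear equation in (18), and

$$\Theta_s'(q)\mathcal N(q)=\mathcal N(\Theta_sq).\tag{20}$$

<u>Proof of Theorem 1</u>

We may assume that $t_*<\infty$ and that all bounds hold up to $t_*$. For $p\in C([0,t_*);L^1_{\rm loc})$, the equation with profile $g+\gamma$ is equivalent to

$$\int\big(p(t_2)-p(t_1)\big)\phi\,dx=\int_{t_1}^{t_2}\!\!\int\Big(\tfrac{i\alpha}2p\,\phi''-i\alpha|p|^2p\,\phi+X_{g+\gamma}(p)\,\phi\Big)dx\,dt\tag{21}$$

for all $t_1<t_2$ and all $\phi\in C_c^\infty(\mathbb R)$. We must verify this for $p=T_{h(t)}q(t)$. The integrability conditions on $p$ hold because $p-q$ is bounded.

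*Step 1.* Let $\gamma=\eta'(t)\kappa_z(k)$, with $\eta$ smooth and $\eta(0)=0$. Then $p=\Theta_{\eta(t)}q$ is continuous in time by (C).

Fix $0<t_1<t_2<t_*$, and let $q^\varepsilon=\varrho_\varepsilon*q$ be a space-time mollification. All its derivatives are bounded on $[t_1,t_2]\times\mathbb R$, and

$$q_t^\varepsilon=\alpha\mathcal N(q^\varepsilon)+e^\varepsilon,\qquad e^\varepsilon=\varrho_\varepsilon*X_g(q)+i\alpha\big(|q^\varepsilon|^2q^\varepsilon-\varrho_\varepsilon*(|q|^2q)\big).$$

The functions $e^\varepsilon$ converge to $X_g(q)$ in $L^1_{\rm loc}$. The integrals of $|e^\varepsilon|$ over $[t_1,t_2]\times[y,y+1]$ are bounded uniformly in $y$ and $\varepsilon$. Hence $e^\varepsilon\to X_g(q)$ in $L^1([t_1,t_2];\mathcal L)$.

Put $p^\varepsilon=\Theta_{\eta(t)}q^\varepsilon$. The chain rule and (20) give

$$p_t^\varepsilon=\alpha\mathcal N(p^\varepsilon)+\eta'Y(p^\varepsilon)+\Theta_\eta'(q^\varepsilon)e^\varepsilon.$$

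For each $t$, $q^\varepsilon(t)\to q(t)$ locally. By (C), $p^\varepsilon-q^\varepsilon\to p-q$ and $Y(p^\varepsilon)\to Y(p)$ boundedly and pointwise. In particular $p^\varepsilon\to p$ in $L^3_{\rm loc}$ when $\alpha\ne0$.

By the first property of $\Theta_s'$, the last term converges in $L^1([t_1,t_2];\mathcal L)$ to $\Theta_\eta'(q)X_g(q)$. By (19), this limit is $X_g(p)$. This proves (21), and the case $t_1=0$ follows by continuity.

*Step 2.* Let $\mathcal A$ be the set of profiles $\gamma$ for which the theorem holds for all $g$ and all solutions $q$. By the group law, $\mathcal A$ is closed under addition.

It is also closed under dominated convergence. Indeed, suppose that $\gamma_n\to\gamma$ dominatedly, with $\gamma_n\in\mathcal A$. For each $t$, $h_n(t)\to h(t)$ dominatedly. By (C) and Proposition 2(v),

$$p_n-q\to p-q,\qquad X_{g+\gamma_n}(p_n)\to X_{g+\gamma}(p)$$

boundedly and pointwise. So (21) holds for $p$, for all $t_1$ and $t_2$. This makes $p$ continuous in time as a distribution. Proposition 2(iv) then makes it continuous in $L^1_{\rm loc}$.

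*Step 3.* Let $\gamma$ be continuous on $[0,t_*]\times\mathbb R$ and compactly supported. Its Poisson integrals

$$\frac1\pi\int\gamma(t,l)\,\kappa_{l+i\varepsilon}(k)\,dl$$

converge to $\gamma$ in the norm $\sup_{t,k}(1+k^2)|\cdot|$. In the same norm, each Poisson integral is a limit of finite sums of the profiles of Step 1: take Riemann sums and smooth their coefficients in $t$. Hence $\gamma\in\mathcal A$. By (B), $\mathcal A$ contains every admissible profile.

The last assertion of the theorem follows by taking the pairs $(0,g)$ and $(g,-g)$ in place of $(g,\gamma)$. QED

<u>Proof of Theorem 2</u>

If $\alpha=0$, solutions of the unforced equation are constant in time. So Theorem 1 gives (a).

For $\alpha\ne0$ we use the theorems of Tsutsumi [5] on $\mathbb R$ and Bourgain [6] on $\mathbb T$. For every $L^2$ datum the NLS has a unique solution in $C_tL^2_x\cap L^4_{t,\rm loc}L^4_x$. (Uniqueness in this class follows from the $L^{4/3}_{t,x}\to L^4_{t,x}$ bound for the Duhamel integral on bounded time intervals.) The solution is global and conserves the norm. The maps $S_t$ form a continuous group of homeomorphisms of $L^2$, and on $\mathbb R$ they preserve the Schwartz class.

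It remains to check that $q\mapsto p=T_{\pm G(t)}q$ preserves this class of solutions. By Proposition 2(iii), $\|p(t)\|_2=\|q(t)\|_2$. Together with continuity in $L^1_{\rm loc}$, this gives $p\in C_tL^2_x$. By (12), $p-q$ is bounded in $L^2\cap L^\infty\subset L^4$ on bounded time intervals. Theorem 1 now gives existence, uniqueness and (9). QED

By uniqueness, (9) coincides with the RH solution of Proposition 1 whenever the latter applies.

<u>Proof of Theorem 3</u>

Since $S_t$ is a homeomorphism that preserves the Schwartz class, it suffices to study $T_h$ with $h=G(t,\cdot)$.

*Sufficiency.* Let $q_n\to q$ in $L^2$, and suppose that $h(L_{q_n})\to h(L_q)$ strongly. By (C) and conservation of the norm, $T_hq_n\to T_hq$ in $L^2$. The hypothesis holds when $h$ is continuous. This proves sufficiency in (a). It also proves sufficiency in (b), because Schwartz potentials have purely absolutely continuous spectrum.

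On the circle the hypothesis holds for every $h\in\mathcal M$. By Floquet theory [2, 7], the spectral measure of a compactly supported $u\in\mathcal H$ is absolutely continuous. Its density at $k$ depends continuously on the potential whenever the two Floquet multipliers are distinct, which excludes only a discrete set of $k$. All these measures have mass $\|u\|^2$, so they converge in total variation by Scheffé's lemma. Thus $h(L_{q_n})$ and $h^2(L_{q_n})$ converge weakly to $h(L_q)$ and $h^2(L_q)$, and this implies strong convergence. This proves (c).

If $t_n\to t$, then $G(t_n)\to G(t)$ in $\mathcal M$, so the same arguments give joint continuity in $(t,q_0)$. This proves the last sentence of the theorem.

*A test potential.* Let $q_*=-x/(1+x^2)\in L^2(\mathbb R)$. For real $q$,

$$L_q^2=-\partial_x^2+q^2+q'\sigma_1,\qquad\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}.\tag{22}$$

For $q_*$ this is a direct sum of two Schrödinger operators with integrable potentials. Their spectra are purely absolutely continuous on $(0,\infty)$. Hence the only singular spectrum of $L_{q_*}$ is the simple eigenvalue $0$, with unit eigenfunction $\psi=(2\pi(1+x^2))^{-1/2}(1,1)^{\mathsf T}$.

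For $h=s1_{\{0\}}$ the kernel $F$ has rank one, and (7) gives

$$T_{s1_{\{0\}}}q_*=q_*-\partial_x\log\Big(1+(e^{-s}-1)\int_x^\infty|\psi|^2dy\Big).\tag{23}$$

At $x=0$ this continuous function equals $-\frac2\pi\tanh\frac s2$. So distinct values of $s$ give distinct potentials.

Put $q^\xi=e^{-2i\xi x}q$. Then $L_{q^\xi}=e^{-i\xi x\sigma_3}(L_q+\xi)e^{i\xi x\sigma_3}$, and therefore

$$T_hq^\xi=(T_{h(\cdot+\xi)}q)^\xi.$$

Suppose that $\xi_n\to\xi$ and that $T_hq_*^{\xi_n}$ converges in $L^2$. Every subsequence has a further subsequence along which $h(\xi_n)$ tends to some $\ell$ and $h(\cdot+\xi_n)\to h(\cdot+\xi)$ Lebesgue almost everywhere. By (C) and the group law,

$$\lim T_hq_*^{\xi_n}=\Big(T_{h(\cdot+\xi)}\,T_{(\ell-h(\xi))1_{\{0\}}}\,q_*\Big)^\xi.\tag{24}$$

Since $T_{h(\cdot+\xi)}$ is injective, (23) shows that the limit determines $\ell$. Hence the whole sequence $h(\xi_n)$ converges.

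*Necessity in (a).* If $T_h$ is continuous, the limit in (24) is $T_hq_*^\xi$. Then $\ell=h(\xi)$, so $h$ is continuous.

*Necessity in (b).* Let $\tilde T$ be a continuous extension, and choose Schwartz functions $q_n\to q_*$ in $L^2$. For every self-adjoint $L$ and every $\varphi\in\mathcal M$,

$$\int\|\varphi(L+\xi)u\|^2d\xi=\|\varphi\|_{L^2}^2\|u\|^2.$$

Approximating $h$ in $L^2$ by continuous compactly supported functions, we find that

$$\|h(L_{q_n}+\xi)u-h(L_{q_*}+\xi)u\|\to0\quad\text{in }L^2_{\rm loc}(d\xi).$$

Apply this to a countable dense set of vectors $u$. Along a subsequence, $h(L_{q_n}+\xi)\to h(L_{q_*}+\xi)$ strongly for all $\xi$ in a set $\mathcal E$ of full measure. By (C), $\tilde Tq_*^\xi=T_hq_*^\xi$ for $\xi\in\mathcal E$.

Now let $\xi_n\in\mathcal E$ be any convergent sequence. Then $T_hq_*^{\xi_n}$ converges, and hence so does $h(\xi_n)$. Therefore $h|_{\mathcal E}$ extends to a continuous function on $\mathbb R$. QED

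## 5 Applications

<u>Displacement of a dark soliton</u>

Theorem 1 applies to solutions that do not decay, such as the dark soliton $-e^{-i\alpha t}\tanh x$. By (22), its Dirac operator has spectrum $\{0\}\cup\{|k|\ge1\}$. At $t=0$ the unit eigenfunction at $0$ is $\frac12\operatorname{sech}x\,(1,1)^{\mathsf T}$.

If $g$ vanishes for $|k|\ge1$, the kernel $F$ has rank one. The computation that gave (23) then yields the solution

$$q(x,t)=-e^{-i\alpha t}\tanh\big(x+\tfrac12G(t,0)\big).$$

A profile supported in the spectral gap thus moves the soliton with velocity $-g(t,0)/2$, without changing its shape or the background.

<u>Motion that the jump matrix does not detect</u>

Take $\alpha=0$, $q_0=q_*$ and $g=1_{\{0\}}$. The unique solution is (23) with $s=t$, and it is not stationary.

Here $\Lambda E^*=0$, so (16) reads $\Gamma'=\tilde Q\Gamma+\Gamma Q$. Consequently $M=I+ik^{-1}\Gamma\sigma_3$ satisfies $M'=\tilde UM-MU$ for $k\ne0$. It therefore maps the eigenfunctions of $q_*$ to those of $q(t)$. Since $M=I+O(x^{-2})$ at both ends, the scattering data for $k\neq0$ do not depend on $t$.

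Thus infinitely many $L^2$ potentials share the same reflection coefficient. No formula that involves only the jump matrix (3) can solve the initial value problem for all $L^2$ data, whereas (7) does.

## 6 Conclusions

In the defocusing case, the forced NLS is equivalent to the unforced one through (7) and (8). Compared with [1], this removes the analyticity constraint, the decay hypothesis on $Hg$, and the integrability of the data. It also provides uniqueness and an exact criterion for continuous dependence. In the focusing case our result is limited to Proposition 1. Rough focusing data and spectral singularities are not treated.

Equations with singular dispersion relations or integral sources go back to Kaup and Newell [8], Leon and Latifi [9], and Mel'nikov [10]. They evolve the scattering data of decaying potentials, and Proposition 1 belongs to that circle of ideas.

We know of two closely related well-posedness results. Biondini, Prinari and Zhang [11] treat the Maxwell–Bloch system, which has a different forcing, for data in $H^1\cap L^2((1+x^2)dx)$ and a Lorentzian profile. Harrop-Griffiths, Killip and Vişan [12] construct flows of the type (17), generated by the diagonal Green's function, in their study of the unforced NLS below $L^2$. For non-decaying solutions of the unforced NLS, see Kotani, Wang, Xu and Zhang [13].

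Dressing by triangular factorization is due to Zakharov and Shabat [14]. Solving a Lax flow by factorizing the exponential of a function of the Lax operator is the method of Symes [15] and of Deift, Li and Tomei [16] for the Toda lattice. Ong and Remling [17] construct whole-line Toda flows for sufficiently regular functions. McKean [18] studied analogous isospectral vector fields for KdV.

The algebra in the proof of Proposition 2(i) is that of the binary Darboux transformation. Time-dependent versions of it are known to generate self-consistent sources [19, 20], and Rybkin [21] developed a continuous version for KdV. Formula (23) is an instance of double commutation [22]. The failure of injectivity of the scattering map for square summable data is known in the discrete setting [23, 24].

What we add to these works is the equivalence of the two equations for all weak solutions and Borel profiles, together with its consequences in Theorems 2 and 3.

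## Appendix A

**Proof of Lemma 1.** (i) Let $\|q\|_u\le m$ and let $k$ be real. The propagator of $u'=U(k)u$ over an interval of length at most one has norm at most $e^m$. Since $u'=U(k)u-i\sigma_3(L-k)u$, averaging the variation of constants formula gives

$$|u(x)|\le e^m\big(\|u\|_{L^2(\Delta)}+\|(L-k)u\|_{L^2(\Delta)}\big)\tag{A.1}$$

for any unit interval $\Delta$ containing $x$. In particular, functions in the domain of $L$ tend to zero at infinity.

Apply (A.1) with $k=n$ to $|\varphi|^{1/2}(L)u_n$, where $u_n=1_{[n,n+1)}(L)u$. Summing over $n$ gives

$$|E(x)u|\le2e^m\sum_n\ \sup_{[n,n+1)}|\varphi|^{1/2}\,\|u_n\|\le2e^m\|\varphi\|_{\mathcal M}^{1/2}\|u\|.$$

For compactly supported $\varphi$, norm continuity follows from the equation $E'=QE-i\sigma_3E\Lambda$. The general case follows by uniform approximation. The statements about the kernel follow from $\varphi=|\varphi|^{1/2}(\operatorname{sgn}\varphi)|\varphi|^{1/2}$.

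(ii) By (A.1), the rows of $R$ are bounded in $L^2$. By self-adjointness, so are the columns. A column $\psi$ of $R(z;\cdot,y)$ solves $\psi'=U(z)\psi$ for $x>y$, and hence

$$(\psi^*\sigma_3\psi)'=2(\operatorname{Im}z)|\psi|^2.$$

With $n(x)=\int_x^\infty|\psi|^2$, it follows that $2cn\le|\psi|^2=-n'$. Thus $n(x)\lesssim e^{-2c(x-y)}$, and (A.1) gives the pointwise bound. The case $x<y$ is symmetric.

To obtain (10), differentiate $R_{\hat q}(z;x,s)\,i\sigma_3R_q(z;s,y)$ in $s$ and integrate over $\mathbb R$, including the jumps at $s=x$ and $s=y$.

(iii) By (ii), the resolvent kernels converge pointwise under a common exponential bound. So the resolvents converge strongly, and their columns converge in $L^2$.

Let $\chi$ be continuous and compactly supported, with $0\le\chi\le1$, and put $\tilde\chi(k)=(k-i)\chi(k)$. The columns

$$e_n=\chi(L_{q_n})(\cdot,x)=\tilde\chi(L_{q_n})R_{q_n}(i;\cdot,x)$$

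converge in $L^2$. The kernel of $(\chi^2\varphi_n)(L_{q_n})$ has column $\chi(L_{q_n})\varphi_n(L_{q_n})e_n$ and diagonal value $e_n^*\varphi_n(L_{q_n})e_n$. Both converge to the corresponding quantities for $q$ and $\varphi$. By (i), the contribution of $(1-\chi^2)\varphi_n$ is uniformly small when $\chi=1$ on a large interval. QED

## Appendix B

We verify the classical fact that the products in (17) solve the linearized NLS.

**Proposition B.1.** *If $q$ and all its derivatives are bounded, then $Y'(q)\mathcal N(q)=\mathcal N'(q)Y(q)$.*

**Proof.** Let $\delta$ denote differentiation with respect to $q$ in the direction $\mathcal N(q)$, and evaluate $U$ and $V$ at $k=z$. Then $\delta U=[\partial_x-U,V]$. Since $iR\sigma_3=(\partial_x-U)^{-1}$, it follows that $\delta(R\sigma_3)=[V,R\sigma_3]$. Boundary terms vanish by Lemma 1(ii).

Hence $M(x)=R(z;x+0,x)\sigma_3$ satisfies $M_x=[U,M]$ and $\delta M=[V,M]$. Write $\beta=R_{12}(z;x,x)$, $\tilde\beta=R_{21}(z;x,x)$ and $d=M_{11}-M_{22}$. The two equations give

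$$\beta_x=-2iz\beta+qd,\qquad d_x=2(q\tilde\beta+\bar q\beta),$$

$$\delta\beta=-i(2z^2+|q|^2)\beta+\big(zq+\tfrac i2q_x\big)d.$$

Differentiating the first relation and using the second, we find

$$\delta\beta=\tfrac i2\beta_{xx}-2i|q|^2\beta-iq^2\tilde\beta.$$

The same identity holds at $\bar z$. Now $Y=i(\beta(z)-\beta(\bar z))$ and, by self-adjointness, $\bar Y=i(\tilde\beta(z)-\tilde\beta(\bar z))$. Therefore

$$\delta Y=\tfrac i2Y_{xx}-2i|q|^2Y-iq^2\bar Y=\mathcal N'(q)Y.\qquad\text{QED}$$
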